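\documentclass[amsthm]{autart}
\usepackage{amsmath,amssymb,natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}
\title{Global stability of a linear feedback loop with one saturation is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that no algorithm decides whether a discrete-time linear system, controlled by linear state feedback through a single saturating actuator, is globally asymptotically stable. The result holds in a fixed dimension, for a fixed stable plant, and for feedback gains on a fixed line segment. It holds even though the loop is stable whenever the saturation is replaced by a constant gain between zero and one. Earlier undecidability results for saturated systems use a number of saturations that grows with the instance.

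The proof starts from a loop for which a Zames--Falb multiplier is exactly tight. A small correction leaves a square wave as its only possible sustained oscillation. Some samples of this wave touch the saturation limit, and after a further perturbation they act as the neurons of a recurrent network. The oscillation survives if and only if a given Turing machine has a configuration from which it never halts. It follows that the size of piecewise affine Lyapunov functions for such loops has no computable bound, and that stability of model predictive control is undecidable with one input and the single constraint $|u|\leq1$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Lyapunov functions are the standard certificates of stability for piecewise linear systems, and much work has gone into computing them automatically. \citet{berger2022} give an algorithm for polyhedral Lyapunov functions that does not limit the number of linear pieces. The user supplies limits on eccentricity and robustness instead, and a negative answer only excludes functions within these limits. One would like a method that needs no limits and always decides stability, at least for the simplest loops met in practice. Their mass--spring example, in which a linear controller drives one constrained actuator, is typical of such loops.

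In this paper, we consider the classical discrete-time model of a constrained actuator,
\begin{equation}\label{eq-loop}
x_{t+1}=Ax_t+b\,\sat(c^\top x_t),
\end{equation}
where $\sat(y)=\max\{-1,\min\{1,y\}\}$. This is a continuous piecewise affine system with three regions. We prove that its global asymptotic stability is undecidable. No choice of Lyapunov functions, multipliers or search procedure therefore yields a complete test, even for one actuator.

The difficulty is that a computation must be placed in a system with a single odd, time-invariant nonlinearity. The loop has to be stable near the origin, where it is linear. It must also forget \emph{every} initial state when the computation ends, including states that encode nothing. We separate the global and the local part of this task. A Lyapunov function shows that each trajectory ends up near the origin or near one square wave. Near the wave, different samples of the period play different roles, and the one saturation acts as many neurons. The global argument tolerates only weak couplings between these neurons. We therefore also show that a network with arbitrarily weak couplings can compute exactly.

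\subsection{Related Work}

Sufficient conditions for the stability of~\eqref{eq-loop} are the subject of a large literature~\citep{hu2001,tarbouriech2011}. When $A$ is a shift, \eqref{eq-loop} is a direct-form digital filter with saturation arithmetic, and instability appears as an overflow oscillation. \citet{ebert1969} showed that stable second-order filters of this kind have none. Our global argument uses the multipliers of \citet{oshea1967}, \citet{zames1968} and \citet{willems1968}. Loops that oscillate although they are stable for all constant gains are given by \citet{heath2015}. \citet{seiler2021} construct such oscillations at the limit of the multiplier conditions, which is also where our construction starts.

\citet{blondel1999} proved that stability is NP-hard for systems that are linear on each of two half-spaces. \citet{blondel2001a} proved undecidability for general piecewise affine systems. The closest result to ours is due to \citet{blondel2001b}. Answering a question of Sontag, they proved undecidability for $x_{t+1}=\sat(Ax_t)$, with a saturation on every coordinate. In their reduction, the dimension and the number of saturations grow with the simulated machine. To our knowledge, the problem was open for every fixed number of saturations. Their theorem was transferred to neural controllers by \citet{korda2022} and to model predictive control by \citet{lofberg2026}, who asks whether undecidability persists under a fixed simple constraint structure. Recent undecidability results for polynomial vector fields~\citep{korda2026,shevchenko2026} concern a different class of systems.

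We borrow from \citet{blondel2001a,blondel2001b} the use of the immortality problem of \citet{hooper1966}. The encoding of tapes by real numbers is the usual one~\citep{moore1990,koiran1994}. \citet{stelzer2021} emulate a network by one neuron with delays, but their feedback weights are modulated in time from outside. In~\eqref{eq-loop} there is no such signal, and the loop has to generate its own timing.

\noindent\emph{Outline.} Section~\ref{sec-setting} states the main theorem. Section~\ref{sec-construction} describes the loops used in the reduction, and Section~\ref{sec-proof} analyzes them. Section~\ref{sec-applications} gives applications. Two constructions are deferred to the appendices.

\noindent\emph{Notation.} $[y]_+=\max\{0,y\}$, applied componentwise to vectors. $\one$ is the all-ones vector and $\lVert\cdot\rVert$ is the $L_\infty$ norm. For a sequence $y(n)$, we write $y^+$ for $y(n+1)$. A matrix is \emph{Schur} if its eigenvalues lie in the open unit disc.

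\section{Problem setting}\label{sec-setting}

\begin{defn}[Stable loop]
The loop~\eqref{eq-loop} is \emph{stable} if the origin is Lyapunov stable and every trajectory converges to it.
\end{defn}

From now on, $A$ is the shift $Ax=(0,x_1,\ldots,x_{d-1})$ on $\Rb^d$, and $b=(1,0,\ldots,0)$. A set is \emph{$\Sigma_1$-complete} if it is recursively enumerable and the halting problem many-one reduces to it. Such a set is undecidable.

\begin{thm}[Main result]\label{thm-main}
There are a dimension $d$ and vectors $c^0,c^1\in\Qb^d$ such that, with $c_\kappa=c^0+\kappa c^1$:
\begin{itemize}
\item[\upshape(i)] $A+k\,bc_\kappa^\top$ is Schur for all $\kappa,k\in[0,1]$;
\item[\upshape(ii)] the set of rational $\kappa\in[0,1]$ for which~\eqref{eq-loop} with $c=c_\kappa$ is stable is $\Sigma_1$-complete.
\end{itemize}
\end{thm}

A Turing machine is \emph{mortal} if it halts from every configuration, that is, from every state and every content of its two-sided infinite tape. Otherwise it is \emph{immortal}. We use the following known result.

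\begin{thm}[\citealp{hooper1966}; see also \citealp{kari2008}]\label{thm-hooper}
The set of mortal Turing machines is $\Sigma_1$-complete.
\end{thm}

\subsection{Scalar form of the loop}

Let $z$ denote the delay, $(zu)_t=u_{t-1}$. Let $H(z)=\sum_{k=0}^dh_kz^k$ with $h_0=1$, and let $c=-(h_1,\ldots,h_d)$. With $x_t=(u_{t-1},\ldots,u_{t-d})$, the loop reads
\begin{equation}\label{eq-scalar}
u_t=\sat\Big(-\sum_{k\geq1}h_ku_{t-k}\Big).
\end{equation}
Define the \emph{excess} $e_t=-(Hu)_t$. Then~\eqref{eq-scalar} is equivalent to
\begin{equation}\label{eq-compl}
|u_t|\leq1,\qquad e_t>0\Rightarrow u_t=1,\qquad e_t<0\Rightarrow u_t=-1.
\end{equation}
We call $u$ a \emph{solution for $H$} if this holds for all $t\geq0$, and a \emph{complete solution} if it holds for all $t\in\Zb$.

\subsection{Overview of the proof}

We encode a machine $\calM$ in one weight $\kappa_\calM$ of a fixed ReLU network (Subsection~\ref{ssec-relu}). We simulate this network by one whose couplings are of order $\eps$, subject to linear constraints (Subsection~\ref{ssec-slow}). We then remove the constraints, and obtain a network that has a bounded trajectory iff $\calM$ is immortal (Subsection~\ref{ssec-free}). Finally, we write its weights into the coefficients of $H$ (Subsection~\ref{ssec-filter}). Section~\ref{sec-proof} shows that the loop is unstable iff this last network has a bounded trajectory.

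Several constants are obtained by compactness. They are chosen once and do not depend on $\calM$. The reduction itself only computes $\kappa_\calM$.

\section{Description of the construction}\label{sec-construction}

\subsection{A fixed network with one free parameter}\label{ssec-relu}

Call a vector $\xi\geq0$ \emph{admissible} if its first coordinate is $1$ and its second coordinate is $0$.

\begin{prop}\label{pro-relu}
There are a square rational matrix $U_\kappa=U^0+\kappa U^1$ with first row $(1,0,\ldots,0)$, a constant $L_0$, and a computable map $\calM\mapsto\kappa_\calM\in\Qb\cap(0,1)$, such that the map $\xi\mapsto[U_{\kappa_\calM}\xi]_+$ has the following properties.
\begin{itemize}
\item[\upshape(a)] If $\calM$ is immortal, it has an infinite orbit of admissible vectors of norm at most $L_0$.
\item[\upshape(b)] If $\calM$ is mortal, its orbits of admissible vectors have bounded length.
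\end{itemize}
\end{prop}

\begin{pf}
See Appendix~\ref{app-relu}.\qed
\end{pf}

\subsection{A network with weak couplings}\label{ssec-slow}

\begin{prop}\label{pro-slow}
For every sufficiently large multiple $N$ of $3$, with $\eps=1/N$, there are rational data $W_\kappa$, $f$, $C$, $\gamma$ and $L_1>0$ such that, for $\kappa=\kappa_\calM$, the constrained system
\begin{equation}\label{eq-slow}
y^+=[\,y+\eps(W_\kappa y+f)\,]_+,\qquad Cy\leq\gamma
\end{equation}
has a bounded nonnegative trajectory iff $\calM$ is immortal. In that case it has one bounded by $L_1$. Only $W_\kappa$ depends on $\kappa$, and it does so affinely. The sizes of $W_\kappa$ and $C$ do not depend on $N$, and the entries of $W_\kappa$ are bounded uniformly in $N$ and $\kappa\in[0,1]$.
\end{prop}

\begin{pf}
See Appendix~\ref{app-slow}.\qed
\end{pf}

\subsection{Removing the constraints}\label{ssec-free}

Let $\theta=1+2\eps$. The networks that the loop can realize have neurons $v_0,\ldots,v_K$ and the form
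\begin{equation}\label{eq-net}
\begin{aligned}
v_0^+&=\Big[\theta v_0+\eps\Big(2\sum_{j\geq1}v_j-\beta_0\Big)\Big]_+,\\
v_i^+&=\Big[\theta v_i+\eps\Big(\sum_{j\geq1,\,j\neq i}w_{ij}v_j-v_0-\beta_i\Big)\Big]_+,\qquad1\leq i\leq K.
\end{aligned}
\end{equation}
The weights $w_{ij}$ and the biases $\beta_i$ are free. The self-loops and the couplings with $v_0$ are imposed.

\begin{prop}\label{pro-net}
For $N$ as in Proposition~\ref{pro-slow}, there are rational weights $w_{ij}$, biases $\beta_i$ and a constant $L_2$ such that, for $\kappa=\kappa_\calM$, \eqref{eq-net} has a bounded nonnegative trajectory iff $\calM$ is immortal. In that case it has one bounded by $L_2$. Only the weights depend on $\kappa$, and they do so affinely. The number $K$ does not depend on $N$, and the weights are bounded uniformly in $N$ and $\kappa\in[0,1]$.
\end{prop}

\begin{pf}
Take two copies $y,y'$ of the state of~\eqref{eq-slow}. Write the conditions $Cy\leq\gamma$ and $y=y'$ as $\tilde C(y,y')\leq\tilde\gamma$, with the rows scaled so that the entries of $\tilde C$ lie in $[-1,1]$. Let $s^*=2L_1\dim y$ and $\beta_0=4s^*$. The neurons other than $v_0$ are $y$, $y'$, a vector $P$ and three scalars:
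\begin{align*}
y^+&=[\theta y+\eps((W_\kappa-2I)y'+f-v_0\one)]_+,\\
y'^+&=[\theta y'+\eps((W_\kappa-2I)y+f-v_0\one)]_+,\\
P^+&=[\theta P+\eps(\tilde C(y,y')-\tilde\gamma-v_0\one)]_+,\\
s_1^+&=[\theta s_1-\eps(2s^*+v_0)]_+,\\
s_2^+&=[\theta s_2+\eps(3(s^*-s_1)-v_0)]_+,\\
s_3^+&=[\theta s_3+\eps(3(s_1-s^*)+\one^\top P-v_0)]_+.
\end{align*}
This has the form~\eqref{eq-net}. A trajectory $y$ of~\eqref{eq-slow} bounded by $L_1$ gives a trajectory with $y'=y$, $s_1=s^*$ and all other neurons zero.

Conversely, consider a bounded trajectory. We have $v_0^+-2s^*\geq\theta(v_0-2s^*)$ and $\theta>1$, so $v_0\leq2s^*$ at all times. If $s_1$ ever vanished, it would stay zero. Then $s_2^+\geq s_2+\eps s^*$ from that time on, contradicting boundedness. Hence $s_1>0$ at all times, and $s_1^+-s_1=\eps(2(s_1-s^*)-v_0)$. It follows that
\[
(s_3-\tfrac32s_1)^+-(s_3-\tfrac32s_1)\geq\eps(\one^\top P+\tfrac12v_0).
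\]
Summing over time shows that $P$ and $v_0$ tend to zero. An accumulation point of the trajectory thus starts a bounded trajectory on which $P=0$ and $v_0=0$. Along it, $\tilde C(y,y')\leq\tilde\gamma$. So $y=y'$, and $y$ satisfies~\eqref{eq-slow}.\qed
\end{pf}

\subsection{The filter}\label{ssec-filter}

Let $q=3\cdot2^K$ and $p=2q$. A sequence is \emph{antiperiodic} if $u_{t+p}=-u_t$ for all $t$. The \emph{square wave} $\sigma$ is the antiperiodic sequence equal to $1$ on $\{0,\ldots,p-1\}$. Let $\Omega$ consist of the zero sequence and the $2p$ shifts of $\sigma$. We write $m_t=u_t-u_{t-1}$. Define
\[
M=1-\tfrac12z+\tfrac12z^{p+1},\qquad\Phi=1+z^p-\tfrac14(3z^q+z^{3q}),\qquad H_0=M\Phi,
\]
and, for an antiperiodic sequence $D$,
\[
H_D=-\tfrac12\sum_{k=q+1}^{3q}(D_k-D_{k-1})z^k.
\]

\begin{lem}\label{lem-base}
{\upshape(a)} On the closed unit disc, $\re M>0$ and $H_0$ takes no value in $(-\infty,0]$. For real $\omega$,
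\begin{equation}\label{eq-phi}
\re\Phi(\mathrm e^{\mathrm i\omega})=\cos^2(q\omega)\,(2-\cos q\omega).
\end{equation}
{\upshape(b)} If $u$ is antiperiodic, then
\[
(Mu)_t=m_t,\qquad(H_0u)_t=-\tfrac12m_{t-q},\qquad(H_Du)_t=-\tfrac12\sum_{-q<k\leq q}D_km_{t-k}.
\]
In particular, $H_D\sigma=-D$.
\end{lem}

\begin{pf}
On the disc, $z(1-z^p)/2$ has modulus at most $1$. It equals $1$ only if $z^p=-1$ and $z=1$, which is impossible. So $\re M>0$. Formula~\eqref{eq-phi} follows from $3\cos x+\cos3x=4\cos^3x$. By the minimum principle, $\re\Phi>0$ inside the disc. On the circle, $\re\Phi$ vanishes only where $z^p=-1$, and there $\Phi=-z^q/2\neq0$. Hence $H_0\neq0$ and $|\arg H_0|<\pi$. For (b), put $z^p=-1$ in $M$ and $\Phi$, and sum by parts in $H_D$.\qed
\end{pf}

\begin{exmp}[The unperturbed loop]
For $H=H_0$, the loop is locally stable by (a). By (b), the square wave is a solution. Its excess vanishes except at $t\equiv q\pmod p$, so all its other samples only touch the saturation limit. The perturbation defined next pushes most of them strictly into saturation and leaves $K+1$ of them to serve as neurons.
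\end{exmp}

Neuron $i$ is placed at position $t_i=3(2^i-1)$, for $0\leq i\leq K$. The differences $t_i-t_j$ with $i>j$ are distinct multiples of $3$ in $[3,q-3]$. Call an antiperiodic sequence $D$ \emph{balanced} if
\begin{equation}\label{eq-balanced}
D_k+D_{-k}=-2|k|\qquad\text{for }|k|<q.
\end{equation}
A balanced sequence is determined by $D_1,\ldots,D_q$, and these values are arbitrary. We set them equal to $2$, with the following exceptions:
\begin{itemize}
\item $D_{t_i}=0$ for $1\leq i\leq K$;
\item $D_{k-1}=G-2w_{ij}$, $D_k=G$ and $D_{k+1}=G+2w_{ji}-2$, for $k=t_i-t_j$ with $i>j\geq1$.
\end{itemize}
Here $G$ is an integer, independent of $N$ and $\kappa$, so large that the values in the second item are at least $2$. Since $D_{p-k}=D_k+2k$ for $0<k<q$, the sequence $D$ vanishes at $t_0,\ldots,t_K$ and is at least $2$ at all other indices in $\{0,\ldots,p-1\}$.

Let $a_k=\frac12(D_k-D_{k-1})$. By~\eqref{eq-balanced}, $a_{-k}=1+a_{k+1}$ for $0\leq k\leq q-2$. Therefore, for distinct $i,j\geq1$,
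\begin{equation}\label{eq-slopes}
a_0=2,\qquad a_{t_i}=-1,\qquad a_{-t_i}=2,\qquad a_{t_i-t_j}=w_{ij}.
\end{equation}
Let $B$ be the antiperiodic sequence with $B_{t_i}=B_{t_i-1}=\beta_i$ for $0\leq i\leq K$, and with value zero at all other indices in $(-q,q]$. Adding a multiple of $B$ to $D$ does not change the numbers~\eqref{eq-slopes}. Our filter is
\begin{equation}\label{eq-filter}
H=H_0+\eps H_{D+\eta B},
\end{equation}
where $\eta>0$ is a small rational number. It has constant term $1$, has degree less than $d=5q+2$, and is affine in $\kappa$.

\section{Proof of the main theorem}\label{sec-proof}

We first find a Lyapunov function for $\eta=0$. We then show that its conclusion survives for small $\eta$, and finally we compute the dynamics near the square wave.

\subsection{A Lyapunov function for the unbiased loop}

A \emph{window function} is a continuous function of finitely many samples of $u\in[-1,1]^\Zb$. Its value on the sequence shifted by $t$ is written with the subscript $t$. We write $\varphi\simeq\psi$ if $\varphi_t-\psi_t=S_t-S_{t-1}$ for some window function $S$. Thus any average of finitely many shifts of $\varphi$ is $\simeq\varphi$. For real polynomials $X$ and $Y$, the quadratic form $(Xu)_t(Yu)_t$ is determined up to $\simeq$ by its \emph{symbol} $\re(\bar XY)$ on the unit circle. The same holds for sums of such forms.

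\begin{lem}[Selection of the square wave]\label{lem-select}
Let $D$ be balanced and $u$ antiperiodic. Let $R_k=\sum_{t=0}^{p-1}u_tu_{t-k}$. Then
\[
s(u):=\sum_{t=0}^{p-1}(Mu)_t(H_Du)_t=qR_{q-1}-R_0.
\]
This vanishes on $\Omega$. It is positive if $u$ is a complete solution for $H_0$ that is not in $\Omega$.
\end{lem}

\begin{pf}
The sequences $R_k$ and $\rho_k=\sum_{t=0}^{p-1}m_tm_{t-k}=2R_k-R_{k-1}-R_{k+1}$ are even and antiperiodic. Hence $R_q=\rho_q=0$. By Lemma~\ref{lem-base}(b) and~\eqref{eq-balanced},
\[
s(u)=-\tfrac12\sum_{-q<k\leq q}D_k\rho_k=\sum_{k=1}^{q-1}k\rho_k=qR_{q-1}-R_0.
\]
Moreover, $R_{q-1}=R_q-R_{q+1}=\sum_{t=0}^{p-1}u_tm_{t-q}$. For $\sigma$, this gives $R_{q-1}=2$ and $R_0=p$, so $s=0$ on $\Omega$.

If $u$ is a solution for $H_0$, then $e_t=m_{t-q}/2$, and $u_te_t=|e_t|$ by~\eqref{eq-compl}. Thus $R_{q-1}=\sum_{t=0}^{p-1}|m_t|$. If $u\neq0$, then $e\neq0$, so some sample equals $\pm1$, and the sample $p$ steps later is its opposite. Hence $R_{q-1}\geq2$, while $R_0\leq p=2q$. Equality in both forces $|u_t|=1$ for all $t$, with one sign change in every $p$ steps. Then $u$ is a shift of $\sigma$.\qed
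\end{pf}

\begin{prop}\label{pro-lyap}
For every $G'>0$ there is $\eps_0>0$ with the following property. Let $0<\eps\leq\eps_0$ and let $D$ be balanced with $|D_k|\leq G'$ for all $k$. Then there is a window function $S$ that is nonincreasing along every complete solution for $H_0+\eps H_D$, and is constant along it only if the solution is in $\Omega$.
\end{prop}

\begin{pf}
\emph{Step 1: dissipation.} By~\eqref{eq-compl}, both terms of
\begin{equation}\label{eq-iqc}
e_t(Mu)_t=\tfrac12e_t(u_t-u_{t-1})+\tfrac12e_t(u_t+u_{t-p-1})
\end{equation}
are nonnegative. The form $(Mu)_t(H_0u)_t$ has symbol $|M|^2\re\Phi$. By Lemma~\ref{lem-base}(a), this is at least $c_0|1+z^p|^2$ for some $c_0>0$. By the Fej\'er--Riesz theorem, there is a real polynomial $Q$ with
\[
(Mu)_t(H_0u)_t\simeq c_0(u_t+u_{t-p})^2+(Qu)_t^2.
\]
Define
\[
\Delta_t=e_t(Mu)_t+c_0(u_t+u_{t-p})^2\geq0,\qquad\varphi_t=(Mu)_t(H_Du)_t.
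\]
Multiplying $e_t+(H_0u)_t+\eps(H_Du)_t=0$ by $(Mu)_t$ gives
\begin{equation}\label{eq-diss}
\Delta_t+\eps\varphi_t\leq S^0_{t-1}-S^0_t
\end{equation}
for some window function $S^0$.

\emph{Step 2: the form $\varphi$ near the square wave.} Write $u_t=\sigma_t(1-v_t)$, so that $v_t\geq0$. Then $\varphi_t$ is a quadratic polynomial in $v$. Its linear part is $\sum_{k\geq0}\ell_{t,k}v_{t-k}$, with coefficients that are $p$-periodic in $t$. Let $\ell_t=\sum_k\ell_{t+k,k}$ and $g_t=\sum_{j\leq t}\sum_{k>t-j}\ell_{j+k,k}v_j$. These sums are finite, and adding $g_t-g_{t-1}$ turns the linear part into $\ell_tv_t$.

This defines $g$ near each shift of $\sigma$. Using a fixed cutoff, extend it to a window function of past and present samples that vanishes near the zero sequence. Put $\tilde\varphi_t=\varphi_t+g_t-g_{t-1}$. Near $\sigma$, uniformly in $D$,
\begin{equation}\label{eq-expand}
\tilde\varphi_t=\varphi_t(\sigma)+\ell_tv_t+O(|v|^2),
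\end{equation}
where $|v|$ is the maximum of $v$ on the window involved. Taking $v$ to be $p$-periodic shows that $\ell_t$ is the derivative of $s$ with respect to $v_t$ at $v=0$. By Lemma~\ref{lem-select}, $\ell_t=2-q\sigma_t(\sigma_{t-q+1}+\sigma_{t+q-1})$. Hence
\begin{equation}\label{eq-grad}
\ell_t=2-2q\ \text{ if }t\equiv q-1\text{ or }q\pmod p,\qquad\ell_t=2\ \text{ otherwise.}
\end{equation}

\emph{Step 3: averaging.} Choose an interval of integers $I=[-r,1]$, with $r\geq3p$, that contains all samples on which $\tilde\varphi_t$ and $e_t$ depend for $-2p<t\leq1$. Let $J=[-r+p,1]$ and
\[
\Gamma=\frac1{|J|}\sum_{t\in J}\Delta_t+\frac\eps{2p}\sum_{-2p<t\leq0}\tilde\varphi_t.
\]
Since $\Gamma\simeq\Delta+\eps\varphi$, \eqref{eq-diss} gives a window function $S$ with $\Gamma_t\leq S_{t-1}-S_t$. If $u$ agrees on $I$ with an element of $\Omega$, the second sum vanishes and $\Gamma\geq0$. We claim that, for small $\eps$, every other complete solution has $\Gamma>0$. This proves the proposition, because an element of $\Omega$ is determined by $2p$ consecutive samples.

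Suppose that the claim fails along a sequence $\eps\to0$. Pass to a subsequence along which $D$ converges and the offending solutions converge pointwise. The limit is a complete solution for $H_0$ with $\Delta_t=0$ on $J$. It therefore agrees on $I$ with an antiperiodic sequence $\bar u$. This sequence satisfies~\eqref{eq-compl} for $H_0$ over a full period, and hence at all times. There are three cases.

\emph{Case $\bar u\notin\Omega$.} The second sum in $\Gamma$ tends to $2s(\bar u)$, which is positive by Lemma~\ref{lem-select}. So $\Gamma>0$ eventually, a contradiction.

\emph{Case $\bar u=0$.} Eventually $e_t=0$ on $I$, and $\tilde\varphi_t=\varphi_t$ is quadratic. Divide each solution by its maximum modulus on $I$ and take a limit $\hat u\neq0$ on $I$. The inequality $\Gamma\leq0$ forces $\hat u$ to be antiperiodic on $I$. Also $(H_0\hat u)_t=0$ for $-2p<t\leq1$. By Lemma~\ref{lem-base}(b), $\hat u$ is constant, hence zero, a contradiction.

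\emph{Case $\bar u$ is a shift of $\sigma$.} Define $v$ relative to $\bar u$, and count residues modulo $p$ from a sign change of $\bar u$. Let
\[
E=\sum_{t\in J}(v_t-v_{t-p})^2,\qquad V=\sum_{-2p<t\leq0}v_t,
\]
and let $V'$ be the part of $V$ with $t\equiv q-1$. The maximum of $v$ on $I$ is $O(V+\sqrt E)$, so $E$ and $V$ are not both zero. For $t\equiv q$ with $-2p<t\leq1$, we have $\bar u_te_t\to1$. Thus eventually $v_t=0$ at these times, and the first term of~\eqref{eq-iqc} is at least $v_{t-1}/4$. With~\eqref{eq-expand} and~\eqref{eq-grad}, we obtain fixed constants $c_1,c_2>0$ such that
\[
\Gamma\geq c_1(E+V')+\frac\eps{2p}\big(2V-2qV'-c_2(V^2+E)\big).
\]
Since $\eps\to0$ and $V\to0$, eventually $\Gamma\geq\frac{c_1}2E+\frac\eps{2p}V>0$, a contradiction.\qed
\end{pf}

\subsection{Perturbation of the filter}

The next lemma is an instance of the persistence of Morse decompositions~\citep{conley1978}. We include a direct proof.

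\begin{lem}\label{lem-local}
Let $H^*=H_0+\eps H_D$ be as in Proposition~\ref{pro-lyap}, and let $0<\delta<\frac12$. Every $H$ of degree at most $d$ with $h_0=1$ that is close enough to $H^*$ has the following property. For each solution $u$, there is $\bar u\in\Omega$ with $|u_t-\bar u_t|\leq\delta$ for all large $t$.
\end{lem}

\begin{pf}
Suppose that $H^k\to H^*$ and that $u^k$ is a solution for $H^k$ that violates the conclusion. Shifts of $u^k$ by times tending to infinity have pointwise limit points, and these are complete solutions for $H^*$. Let $S$ be given by Proposition~\ref{pro-lyap}. Passing to a subsequence, assume that $\liminf_tS_t(u^k)$ converges to some number $\alpha_0$.

Let $\alpha>\alpha_0$ lie outside the finite set of values of $S$ on $\Omega$. Every complete solution for $H^*$ with $S_0\leq\alpha$ has $S_r<\alpha$ for some $r$. Otherwise, a limit of its forward shifts would be a complete solution with $S\equiv\alpha$. By compactness and monotonicity, a single $r$ works for all such solutions. Hence, for large $k$ and $t\geq k$, the inequality $S_t(u^k)\leq\alpha$ implies $S_{t+r}(u^k)\leq\alpha$. It also implies $S_{t+j}(u^k)\leq\alpha+o(1)$ for $0\leq j\leq r$, where $o(1)$ refers to $k\to\infty$. Therefore $\limsup_tS_t(u^k)\leq\alpha+o(1)$. Letting $\alpha$ decrease to $\alpha_0$ gives $\limsup_tS_t(u^k)\to\alpha_0$.

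Two elements of $\Omega$ differ by at least $1$ somewhere in any $2p$ consecutive samples. So $u^k$ has arbitrarily late blocks of $2p+1$ samples that are not within $\delta$ of any element of $\Omega$. Shift such a block, chosen late enough, to the origin and let $k\to\infty$. The limit is a complete solution for $H^*$ that is not in $\Omega$ and has $S\equiv\alpha_0$. This contradicts Proposition~\ref{pro-lyap}.\qed
\end{pf}

\subsection{Dynamics near the square wave}

We now fix the constants, uniformly in $\kappa\in[0,1]$. The integers $K$ and $q$ do not depend on $N$, and $D$ is bounded independently of $N$. First, take $N$ so large that Proposition~\ref{pro-lyap} applies and that $H_0+\eps H_D$ avoids $(-\infty,0]$ on the closed unit disc. Next, take $\delta\in(0,\frac12)$ such that $\delta\sum_k|h_k|<\eps$ for all $\eta\in[0,1]$. Finally, take a rational $\eta\in(0,1]$ so small that:
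\begin{itemize}
\item $H$ in~\eqref{eq-filter} still avoids $(-\infty,0]$ on the closed unit disc;
\item the conclusion of Lemma~\ref{lem-local} holds for $H$ (here we use compactness of $[0,1]$);
\item $\eta\max_i|\beta_i|\leq1$ and $\eta L_2\leq\delta$.
\end{itemize}

\begin{lem}\label{lem-equiv}
Let $\kappa=\kappa_\calM$. There is a solution for $H$ that is eventually within $\delta$ of a shift of $\sigma$ iff $\calM$ is immortal.
\end{lem}

\begin{pf}
After a shift of time, consider any sequence $u_t=\sigma_t(1-v_t)$ with $0\leq v_t\leq\delta$ for large $t$. Let $t=np+j$ with $0\leq j<p$. By Lemma~\ref{lem-base}(b),
\[
\sigma_te_t=1_{\{j=q\}}+\eps(D_j+\eta B_j)+\sum_{k\geq0}h_k\sigma_t\sigma_{t-k}v_{t-k}.
\]
Condition~\eqref{eq-compl} says that $\sigma_te_t\geq0$ and $v_t\,\sigma_te_t=0$. If $j\notin\{t_0,\ldots,t_K\}$, then $D_j+\eta B_j\geq1$. So $\sigma_te_t>0$ by the choice of $\delta$, and~\eqref{eq-compl} holds iff $v_t=0$.

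Assume that $v$ vanishes at all these positions, and write $v_{np+t_i}=\eta v_i(n)$. Apart from $1+z^p$, the terms of $H_0$ have exponents congruent to $1$, $q$ or $q+1$ modulo $p$. They connect no two neuron positions. In $H_{D+\eta B}$, the only term that connects position $t_j$ to position $t_i$ has exponent $p+t_i-t_j$, and its coefficient is $a_{t_i-t_j}$. Therefore, at $t=np+t_i$,
\[
\frac{\sigma_te_t}\eta=v_i(n)-v_i(n-1)-\eps\Big(\sum_{j=0}^Ka_{t_i-t_j}v_j(n-1)-\beta_i\Big).
\]
For $v\geq0$, the conditions $v-X\geq0$ and $v(v-X)=0$ are equivalent to $v=[X]_+$. By~\eqref{eq-slopes}, condition~\eqref{eq-compl} at the neuron positions is thus exactly~\eqref{eq-net}.

Hence a solution that stays near $\sigma$ gives a bounded trajectory of~\eqref{eq-net}. Conversely, a trajectory bounded by $L_2$ gives such a solution, because $\eta L_2\leq\delta$. Proposition~\ref{pro-net} concludes the proof.\qed
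\end{pf}

\begin{pf*}{Proof of Theorem~\ref{thm-main}.}
Let $c_\kappa=-(h_1,\ldots,h_d)$. We have $\det(I-z(A+k\,bc_\kappa^\top))=1-k+kH(z)$. For $k\in[0,1]$, this has no zero in the closed unit disc, because $H$ avoids $(-\infty,0]$ there. This proves (i). In particular, the origin is Lyapunov stable.

Let $\kappa=\kappa_\calM$. If $\calM$ is immortal, Lemma~\ref{lem-equiv} gives a solution that does not tend to zero. If $\calM$ is mortal, Lemmas~\ref{lem-local} and~\ref{lem-equiv} show that every solution eventually satisfies $|u_t|\leq\delta$. From then on $Hu=0$, so $u_t\to0$. Thus the loop is stable iff $\calM$ is mortal, and hardness follows from Theorem~\ref{thm-hooper}.

It remains to prove recursive enumerability. Let $F$ be the right-hand side of~\eqref{eq-loop}. It is Lipschitz, it is linear and Schur near $0$, and $F^d$ maps $\Rb^d$ into the unit cube. For a stable loop, convergence is uniform on this cube. Hence the loop is stable iff, for some $T\geq1$,
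\begin{equation}\label{eq-contract}
\lVert F^T(x)\rVert\leq\tfrac12\lVert x\rVert\qquad\text{for all }x\in\Rb^d.
\end{equation}
For each $T$, this is a first-order sentence over the reals, so it is decidable~\citep{tarski1951}.\qed
\end{pf*}

\section{Applications}\label{sec-applications}

In this section, $F_\kappa$ denotes the map~\eqref{eq-loop} with $c=c_\kappa$.

\subsection{Complexity of Lyapunov functions}

Say that a function has \emph{size} at most $k$ if it is the minimum of $k$ functions, each of which is the maximum of $k$ affine functions. Every continuous piecewise affine function has finite size~\citep{ovchinnikov2002}. By a \emph{certificate} we mean such a function $V$ with $V(0)=0$, $V(x)\geq\lVert x\rVert$ and $V(F_\kappa(x))\leq V(x)-\frac12\lVert x\rVert$ for all $x$.

\begin{cor}
The loop $F_\kappa$ is stable iff it has a certificate. No computable function of the rational number $\kappa$ bounds the smallest size of a certificate for all stable $F_\kappa$.
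\end{cor}

\begin{pf}
A certificate implies stability. Conversely, \eqref{eq-contract} shows that $\sum_{t<T}\lVert F_\kappa^t(x)\rVert$ is a certificate. The existence of a certificate of given size is a first-order sentence over the reals. A computable bound would therefore decide stability.\qed
\end{pf}

\citet{ahmadi2016} showed that, for switched linear systems, the number of pieces cannot be bounded in terms of the dimension. Here it cannot be bounded computably even in terms of the full description of the system. An algorithm that always terminates must therefore be incomplete, or must qualify its negative answers as the algorithm of \citet{berger2022} does.

\subsection{Oscillations without limit cycles}

\begin{cor}
For some rational $\kappa\in[0,1]$, the loop $F_\kappa$ has no periodic orbit other than the origin and yet is not stable.
\end{cor}

\begin{pf}
The existence of a nonzero orbit of a given period is decidable. If every unstable $F_\kappa$ had such an orbit, both stability and instability would be recursively enumerable, and stability would be decidable.\qed
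\end{pf}

Thus a digital filter with rational coefficients and saturation arithmetic can sustain overflow oscillations, none of which is periodic.

\subsection{Saturated, sampled-data and predictive control}

\begin{cor}\label{cor-classes}
Global asymptotic stability is undecidable for each of the following classes, with rational data and in a fixed dimension.
\begin{itemize}
\item[\upshape(a)] Systems $x_{t+1}=\sat(A'x_t)$, with componentwise saturation and $A'$ a companion matrix.
\item[\upshape(b)] The plant $\dot y=-y+2u$, sampled with period $\ln2$ and a zero-order hold, under the control $u_t=\sat(\sum_{k=0}^df_ky_{t-k})$.
\item[\upshape(c)] Linear model predictive control of a fixed single-input plant, with horizon one, positive definite quadratic cost, and the single constraint $|u|\leq1$.
\end{itemize}
\end{cor}

\begin{pf}
(a) Take $A'=A+bc_\kappa^\top$. The system enters the unit cube in one step and agrees with $F_\kappa$ on it.

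(b) The samples satisfy $y_{t+1}=\frac12y_t+u_t$. Substitute $u_{t-k}=y_{t-k+1}-\frac12y_{t-k}$ in~\eqref{eq-scalar}. The closed loop is then $F_\kappa$ followed by a stable filter.

(c) Use the plant $x^+=Ax+bu$ and the cost $x^\top x+u^2+(x^+)^\top Px^+$. The last entry of $c_\kappa$ is zero, because $H$ has degree less than $d$. Let the first row and column of $P$ be $(1,2h_1,\ldots,2h_{d-1})$, and let the remaining block be a multiple of the identity large enough that $P$ is positive definite. Up to terms independent of $u$, the cost is $2u^2-4u\,c_\kappa^\top x$. Its minimizer on $[-1,1]$ is $\sat(c_\kappa^\top x)$.\qed
\end{pf}

Part (a) strengthens the theorem of \citet{blondel2001b} on global asymptotic stability to a fixed dimension. Part (c) answers the question of \citet{lofberg2026} about a fixed simple constraint structure. It does not answer his question about plants with few states.

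\section{Conclusions}

We proved that one saturation in a discrete-time linear feedback loop makes global stability undecidable. This holds in a fixed dimension and for loops that are stable under every constant gain in $[0,1]$.

The dimension given by the proof is very large, and we have not tried to reduce it. The smallest dimension in which undecidability occurs remains open. The proof also does not cover the unsampled loop $\dot x=Ax+b\,\sat(c^\top x)$, because it relies on exact delays.

\appendix

\section{Proof of Proposition~\ref{pro-relu}}\label{app-relu}

\emph{From a machine to a map.} Number the states and the symbols of $\calM$ by integers in $\{0,\ldots,s-1\}$, and let $B\geq2s$ be a power of two. Let $I_a=[2a/B,(2a+1)/B]$ for $0\leq a<s$. Decode $x\in[0,1]$ into an infinite word as follows. If $x\in I_a$, the word is $a$ followed by the word of $Bx-2a$. If $x$ is in no $I_a$, the word is $000\cdots$. Every word is obtained in this way. Pushing and popping the letter $a$ correspond to $x\mapsto(x+2a)/B$ and $x\mapsto Bx-2a$.

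A point $X=(2k/B,x,y)$ represents the configuration with state $k$, with the word of $x$ to the left of the head, and with the word of $y$ starting under the head. Consider the boxes $\Pi=\{2k/B\}\times I_a\times I_{a'}$ for which $\calM$ does not halt in state $k$ on symbol $a'$. On each box, one step of $\calM$ is an affine map $f_\Pi:\Pi\to[0,1]^3$ with dyadic coefficients. Orbits that stay in the boxes decode to runs of $\calM$, and every run arises from such an orbit. If $\calM$ is mortal, its runs have bounded length, by compactness of the set of configurations.

Let $\delta_\Pi$ be the $L_1$ distance to $\Pi$. Distinct boxes are at least $1/B$ apart. For a large integer $L$, put
\begin{equation}\label{eq-gating}
\Psi(X)=\sum_\Pi[f_\Pi(X)-L\delta_\Pi(X)\one]_+,\qquad\chi(X)=\sum_\Pi[1-L\delta_\Pi(X)]_+.
\end{equation}
Then $\Psi=f_\Pi$ on $\Pi$. Moreover, $\chi\leq1$, with equality exactly on the boxes.

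\emph{From a map to a program.} Use $16$ registers with values in $[0,1]$, and the finite set of instructions
\[
r_i\gets\min\{1,r_i+r_j\},\qquad r_i\gets[r_i-r_j]_+,\qquad r_i\gets r_i/2,\qquad r_i\gets1,
\]
together with an instruction that does nothing. From $\calM$ we can compute a straight-line program with the following effect. It replaces the content $X$ of the first three registers by $\Psi(X)$, truncated at $1$. It changes the last register, the \emph{alarm}, only once, by adding a positive multiple of $1-\chi(X)$.

Indeed, the positive part of an affine form with dyadic coefficients can be computed with two spare registers, by halving and repeated addition, taking the positive terms first. The sums in~\eqref{eq-gating} are accumulated one box at a time. This needs registers for $X$, the constant $1$, the four sums and $\delta_\Pi$. Each scratch register is initialized before it is read. The formulas are positively homogeneous in $(X,1)$. To avoid overflow, we first halve $X$ and the constant sufficiently often, and at the end we double $\Psi$ equally often.

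\emph{A fixed interpreter.} Number the instructions $0,\ldots,J-1$, where $0$ does nothing. Let $C=2J+2$ and $I'_j=[2j/C,(2j+1)/C]$ for $0\leq j\leq J$. Add two registers $\rho$ and $\tau$, and define one step of the interpreter as follows.
\begin{itemize}
\item If $\rho\in I'_j$ with $j<J$, execute instruction $j$, and set $\rho\gets C\rho-2j$ and $\tau\gets\min\{1,\tau+\kappa\}$.
\item If $\rho\in I'_J$, \emph{restart}: set $\rho\gets\kappa$ and $\tau\gets0$.
\end{itemize}
Extend this to a map $\Xi_\kappa$ with values in $[0,1]^{18}$, by the device used in~\eqref{eq-gating} followed by truncation. Define the \emph{penalty} as the sum of the alarm, of $[\tau+\kappa-1]_+$, and of the distance from $\rho$ to $\bigcup_jI'_j$.

Let the program of $\calM$ have length $\ell\geq1$. Let $j_1,\ldots,j_{2\ell+1}$ consist of $\ell$ zeros, then the program, then $J$. Put $\kappa_\calM=\sum_k2j_kC^{-k}$. Then $0<\kappa_\calM<C^{-\ell}$, so $(2\ell+1)\kappa_\calM\leq1$. An orbit with zero penalty restarts within $1/\kappa_\calM$ steps. From then on it executes the program repeatedly, and the alarm stays zero iff $X$ stays in the boxes. Hence there is an infinite orbit with zero penalty if $\calM$ is immortal. If $\calM$ is mortal, such orbits have bounded length.

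\emph{A fixed network.} The map $\Xi_\kappa$ and the penalty are fixed expressions built from rational affine maps and $[\cdot]_+$, with $\kappa$ as an input. Write them as a layered ReLU network of some depth $n_0$, and identify the output layer of $\Xi_\kappa$ with the input layer. The constant $1$ is supplied by the first neuron, which copies itself. The input $\kappa$ is supplied by a neuron that receives $\kappa$ times the first neuron. The second neuron is the output of the penalty.

Updating all neurons simultaneously gives the map $\xi\mapsto[U_\kappa\xi]_+$. When the first neuron equals $1$, this map runs $n_0$ interleaved orbits of $\Xi_\kappa$ after a bounded transient, and it shows their penalties in the second neuron. This gives (b). Running the same infinite orbit $n_0$ times gives (a), with a bound that does not depend on $\kappa$.\qed

\section{Proof of Proposition~\ref{pro-slow}}\label{app-slow}

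The network consists of a clock, three gates with two timers each, and three copies of the state of Proposition~\ref{pro-relu}. The index $j$ is taken modulo $3$.

\emph{The clock.} Choose $\zeta\in\Qb+\mathrm i\Qb$ close to $\mathrm e^{2\pi\mathrm i/N}$, such that $\zeta^N=\varrho_1+\mathrm i\varrho_2$ has $\varrho_1>1$ and $|\varrho_2|/(\varrho_1-1)$ is small. Both errors can be made as small as we wish, because $\zeta\mapsto\zeta^N$ is an open map. Two neurons $o_1,o_2$ represent $\psi=(1-o_1)+\mathrm i(o_2-2)$, and they evolve by
\[
o_1^+=[1-\re(\zeta\psi)]_+,\qquad o_2^+=[2+\im(\zeta\psi)]_+.
\]
This has the form~\eqref{eq-slow} with bounded weights, since $N|\zeta-1|\leq7$. Let $\psi_0=1+\mathrm i\varrho_2/(1-\varrho_1)$. Then $\zeta^N\psi_0$ has the same imaginary part as $\psi_0$, and its real part is $\varrho_1+\varrho_2^2/(\varrho_1-1)>1$. For $0<n<N$, the point $\psi_n=\zeta^n\psi_0$ is so close to $\mathrm e^{2\pi\mathrm in/N}$ that its real part is below $1$. Hence truncation occurs only at step $N$, where it returns the clock exactly to $\psi_0$. The clock thus has a rational orbit of period $N$.

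\emph{The gates.} For $j=0,1,2$, let
\[
g_j^+=\big[g_j+\eps\big(\re(\zeta^{-jN/3}\psi)-\tfrac12\big)\big]_+.
\]
Gate $j$ is \emph{open} at step $n$ if $g_j(n)=0$, and \emph{closed} otherwise. Along the periodic orbit of the clock, the increment of $g_j$ is positive on one cyclic interval of steps and nonpositive on the rest, and its mean is negative. So $g_j$ has a trajectory of period $N$ that is open on a single cyclic interval.

In terms of the angle $2\pi n/N-2\pi j/3$, the closed interval tends to $(-\pi/3,\omega^*)$ as $N\to\infty$. Here $\omega^*>\pi/3$ solves $\int_{-\pi/3}^{\omega^*}(\cos\omega-\frac12)\,\mathrm d\omega=0$. Evaluating the integral at $2\pi/3$ and at $3\pi/4$ shows that $\omega^*$ lies between these values. The open intervals therefore have limiting length in $(11\pi/12,\pi)$, and they are shifted from each other by $2\pi/3$. For large $N$, this has two consequences.
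\begin{itemize}
\item Gates $j-1$ and $j$ are open together on one interval of more than $N/10$ steps per period. Gate $j-1$ opens first and closes first.
\item Gate $j+1$ is closed throughout this interval and on the step before it.
\end{itemize}
Let $N_j\geq N/10$ be the number of steps $n$ in a period such that gate $j$ is open at $n$ and gate $j-1$ is open at $n-1$. Let $\lambda_j=N/N_j\leq10$. Let $g_{\min}$ be the least positive value of the three periodic gates, and let $\alpha=\eps g_{\min}/3$.

\emph{Timers and data.} The remaining neurons are scalars $\tau_j,\tau'_j$ and vectors $\xi_j$:
\[
\tau_j^+=[\tau_j+\eps(\alpha-g_j)]_+,\qquad\tau_j'^+=[\tau_j'+\eps(\alpha-2g_j)]_+,
\]
\[
\xi_j^+=[\xi_j+\eps(\lambda_jU_\kappa\xi_{j-1}-g_j\one)]_+.
\]
With a small rational $\mu>0$, the constraints are
\begin{equation}\label{eq-constraints}
\tau_j=\tau'_j,\qquad\xi_j\leq\tau_j\one,\qquad\tau_{j+1}\leq g_{j-1}+g_j,\qquad(\xi_j)_2=0,\qquad\sum_j(\xi_j)_1\geq\mu.
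\end{equation}
The sizes and the bounds on the weights are independent of $N$, as required. We will use the following fact. If we start from $0$ and repeat $\xi\gets[\xi+w]_+$ exactly $k$ times, we obtain $k[w]_+$.

\emph{If $\calM$ is immortal.} Let $\xi^{(0)},\xi^{(1)},\ldots$ be the orbit given by Proposition~\ref{pro-relu}(a). Run the clock and the gates periodically. The periodic timers are at most $\alpha$. They are reset to zero by each closed step, and are at least $\eps\alpha$ after each open step. They satisfy $\tau_j=\tau_j'$ and $\tau_{j+1}\leq g_{j-1}+g_j$.

Choose $\mu$, independently of $\kappa$, so small that $\mu L_0\leq\eps\alpha$ and that a closed step resets $\xi_j$ to zero whenever all data vectors have norm at most $\mu L_0$. Start in the middle of an interval on which only gate $0$ is open, with $\xi_0=\mu\xi^{(0)}$ and $\xi_1=\xi_2=0$. Suppose that $\xi_{j-1}=\mu\xi^{(k)}$ when gate $j$ opens. Then $\xi_{j-1}$ keeps this value for $N_j$ steps, because its own input $\xi_{j+1}$ is zero, and it is then reset. During these steps, $\xi_j$ grows linearly from $0$ to
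\[
N_j\eps\lambda_j[U_\kappa\mu\xi^{(k)}]_+=\mu\xi^{(k+1)}.
\]
It keeps this value until gate $j$ closes. By induction, all constraints~\eqref{eq-constraints} hold forever, and the trajectory has a bound independent of $\calM$.

\emph{If a bounded trajectory exists.} We make no assumption on its clock. If $g_j(n)>0$, then $\tau_j=\tau_j'$ forces $\tau_j(n+1)=0$, and hence $\xi_j(n+1)=0$. Each open step increases $\tau_j$ by $\eps\alpha$. So there is $T$ such that no gate stays open for more than $T$ consecutive steps.

Let $n>T$ and $(\xi_j(n))_1>0$. Then gate $j$ is open on the steps $n',\ldots,n-1$ and closed at step $n'-1$, for some $n'$ with $n-T\leq n'<n$. In particular, $\xi_j(n')=0$. At each of these open steps, there are two possibilities for gate $j-1$. If it is closed, then $\xi_{j-1}$ is reset to zero. If it is open, then~\eqref{eq-constraints} gives $\tau_{j+1}=0$ and $\xi_{j+1}=0$, so $\xi_{j-1}$ does not change. Thus $\xi_{j-1}$ equals $\xi_{j-1}(n')$ on an initial part of these steps and is zero on the rest.

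It follows that $\xi_j(n)$ is a positive multiple of $[U_\kappa\xi_{j-1}(n')]_+$. Since the first row of $U_\kappa$ is $(1,0,\ldots,0)$, we have $(\xi_{j-1}(n'))_1>0$, and the argument can be repeated. The last constraint in~\eqref{eq-constraints} lets us start it at any time $n$. After normalizing first coordinates to $1$, we obtain arbitrarily long orbits of admissible vectors. By Proposition~\ref{pro-relu}(b), $\calM$ is immortal.\qed

\end{document}
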